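\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Polarizations and components of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that polarization is the only way to lift an Artinian or
Borel-fixed monomial ideal in $m$ variables while keeping its
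$\ZZ^m$-grading: every graded ideal with the right Hilbert function comes
from a polarization by substitution. The irreducible components of the
multigraded Hilbert scheme are then in bijection with the separated models of
the ideal. This classifies the arithmetically Cohen--Macaulay finite
subschemes of $(\PP^1)^m$, reduced or not. For Grothendieck's Hilbert scheme
we show that every polarization of $(x_1,\ldots,x_m)^n$, $m\geq 3$, extends
to a polarization of the power $n+2m$ whose orbit is open. The polarizations
of the $n$-th power thus give $\exp(\Theta(n^{m-1}))$ generically smooth
components through one point, and $2^{n^2-O(n)}$ of them in codimension three.
\end{abstract}
\maketitle

\section{Introduction}

Polarization trades the powers of a variable in a monomial ideal for products
of new variables, and leaves the Betti numbers unchanged. Hartshorne
\cite{Ha} used such products of linear forms to connect the Hilbert scheme.
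Under the names lifting and distraction, the construction is now a standard
source of subschemes with a prescribed resolution \cite{MN,BCR}.

Almousa, Fl{\o}ystad and Lohne \cite{AFL} showed that a single ideal can have
a great many polarizations, and classified those of the powers of
$\mm=(x_1,\ldots,x_m)$. They made conjectures in two directions. The
topological conjecture, that polarizations of Artinian monomial ideals define
balls or spheres, is proved in \cite{FGM}. On the geometric side they
conjectured that these polarizations are smooth points of Hilbert schemes, and
suggested that they should lie on a large number of different components.
This article is about those components. For the multigraded Hilbert scheme we
show that polarizations account for all of them. For Grothendieck's Hilbert
scheme we show that the number of components is as large as was hoped.

\medskip
We start with an example. Let $X$ and $Y$ be two sets of variables, and
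consider three quadrics
\[ q(X), \quad b(X,Y), \quad q'(Y), \]
where $b$ is bilinear. Suppose they have linear syzygies in the same
bidegrees as $x^2, xy, y^2$ do. Unique factorization then gives
$b=\ell(X)\ell'(Y)$, where $\ell$ divides $q$ and $\ell'$ divides $q'$. So
the quadrics come from the polarization
\[ (x_1x_2,\ x_1y_1,\ y_1y_2) \]
by substituting linear forms for the variables. Nothing monomial was assumed
here. The Hilbert function alone forced the monomial structure.

\subsection{Liftings of monomial ideals.}
Let $I\sus k[x_1,\ldots,x_m]$ be a monomial ideal. Enlarge each $x_i$ to a
set of variables $X_i$, and give $S=k[X_1,\ldots,X_m]$ its natural
$\ZZ^m$-grading. A {\it lifting} of $I$ is a graded ideal of $S$ with the
same Hilbert function as $IS$. These are the Cartwright--Sturmfels$^*$ ideals
of Conca, De Negri and Gorla \cite{CDG}, and they are the points of a
multigraded Hilbert scheme $\HH(I,S)$ in the sense of \cite{HS}.

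Our first main result, Theorem \ref{thm:main}, applies to a class of ideals
$I$ that contains all Artinian and all Borel-fixed monomial ideals. It says
that {\it every lifting of $I$ comes from a polarization by substitution}.
It also says that, when each $X_i$ has at least two elements, {\it the
irreducible components of $\HH(I,S)$ correspond bijectively to the separated
models of $I$}, the polarizations which cannot be separated further.

The combinatorial classification of \cite{AFL} thereby becomes a
classification of components. For instance $\HH((x,y,z)^n,S)$ has exactly
$4^{\binom n2}$ components. One may compare this with the Alexander dual
family of Hilbert schemes, which goes back to Cartwright and Sturmfels
\cite{CS}. These are smooth and irreducible for $m\leq 2$ by Ramkumar and
Sammartano \cite{RS}, and may be reducible for $m=3$ by \cite{CS}.

\subsection{Finite subschemes of $(\PP^1)^m$.}
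Favacchio, Guardo and Migliore \cite[Cor.~3.4]{FaGM} showed that the ideal of
a reduced arithmetically Cohen--Macaulay set of points in $(\PP^1)^m$ is
generated by products of linear forms. This is the closest predecessor of
Theorem \ref{thm:main}. Fat points in $\PP^1\times\PP^1$ are treated in
\cite{GVT}. We classify all arithmetically Cohen--Macaulay finite subschemes,
for every $m$, in Corollary \ref{cor:acm}. In particular they are all locally
monomial.

In affine terms this describes the zero-dimensional ideals with only one
initial ideal, studied in \cite{LZD,DHRS}. Distractions are known to have
this property \cite{DHRS}. Corollary \ref{cor:gb} shows that the analogous
construction, applied to arbitrary polarizations, gives all such ideals.

\subsection{Rigid polarizations.}
Now forget the multigrading, and view a polarization of $\mm^n$ as a point of
the Hilbert scheme of $\PP^{mn-1}$. We call it {\it rigid} if all its first
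order deformations there are coordinate changes. The closure of its orbit is
then a generically smooth component.

Our second main result, Theorem \ref{thm:rigid}, says that for $m\geq 3$ and
$n\geq 2$ {\it every polarization $J$ of $\mm^n$ extends to a rigid
polarization $J^+$ of $\mm^{n+2m}$, whose orbit determines $J$}. Up to a
bounded shift in $n$, there are thus at least as many components as
polarizations. All these components contain the fat linear space defined by
$\mm^n$, and their general members have the same linear resolution.

In codimension two, arithmetically Cohen--Macaulay subschemes with given
Betti numbers form an irreducible family \cite{El}. Reducible families in
codimension three are well known, see for instance \cite{Mi}. We find that
the Betti table of $(x,y,z)^n$ alone carries at least $2^{n^2-O(n)}$
components.

\subsection{Organization of the paper.}
Section \ref{sec:lift} collects basic facts on liftings and polarizations, and
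Section \ref{sec:prob} lists problems that our results leave open. Section
\ref{sec:main} classifies the liftings, and Section \ref{sec:acm} applies this
to finite schemes. Section \ref{sec:rigid} constructs the rigid polarizations
when $m\geq 4$, and Section \ref{sec:three} does so when $m=3$. Section
\ref{sec:count} counts them.

\medskip
\noindent {\it Note.} We neither prove nor use the general smoothness
conjecture \cite[Conj.~3.12]{AFL}. We obtain smoothness only at the ideals
$J^+$. Numbered references to \cite{AFL} are to its first arXiv version.

\section{Liftings and polarizations of monomial ideals}
\label{sec:lift}

We fix notation and recall what we need from \cite{CDG} and \cite{AFL}. The
field $k$ is algebraically closed, of any characteristic.

\subsection{Liftings}
Let $I\sus k[x_1,\ldots,x_m]$ be a nonzero proper monomial ideal, and let
$G\sus\NN^m$ be the set of exponents of its minimal generators. Let
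$S=k[X_1,\ldots,X_m]$, where $X_i$ is a finite set of variables containing
$x_i$. The variables in $X_i$ have {\it color} $i$ and degree $e_i\in\ZZ^m$.
A {\it form} is an element which is homogeneous for this grading. It is {\it
monochrome} if it lies in some $k[X_i]$.

\begin{definition}
A {\it lifting} of $I$ is a $\ZZ^m$-graded ideal $K\sus S$ such that
$\dim K_c=\dim (IS)_c$ for all $c\in\NN^m$. The multigraded Hilbert scheme
parametrizing the liftings is denoted $\HH(I,S)$.
\end{definition}

Adjoining unused variables does not affect whether an ideal is a lifting. The
next lemma is essentially contained in \cite[Prop.~1.9 and 1.12]{CDG}. It
holds over any infinite field.

\begin{lemma}\label{lem:gin}
\begin{itemize}
\item[a.] Let $g_1,\ldots,g_r$ be nonzero forms of degrees $a^1,\ldots,a^r$.
After a linear change of coordinates in each color, $\ini(g_s)=x^{a^s}$ for
every $s$ and every term order in which each $x_i$ is the largest variable of
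its color. Hence $(g_1,\ldots,g_r)$ is in every degree at least as large as
$(x^{a^1},\ldots,x^{a^r})S$.
\item[b.] Let $K$ be a lifting of $I$. For $a\in G$ the space $K_a$ is spanned
by one form $g_a$. These forms generate $K$, and in the coordinates of part a
they are a Gr\"obner basis.
\end{itemize}
\end{lemma}

\begin{proof}
a. Choose a point where no $g_s$ vanishes and whose coordinates in each color
are not all zero. Move it to the point where every $x_i$ is $1$ and the other
variables are $0$. Then $x^{a^s}$ occurs in $g_s$, and it is the largest
monomial of its degree.

b. We have $(IS)_a=kx^a$. By part a, the ideal generated by the $g_a$ has an
initial ideal containing $IS$. Now compare Hilbert functions.
\end{proof}

\subsection{Polarizations}
We identify a squarefree monomial with its set of variables.

\begin{definition}
A {\it polarization} of $I$ is a lifting $J$ generated by squarefree monomials
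\[ \mu(a)=\mu_1(a)\cdots\mu_m(a), \quad a\in G, \]
where $\mu_i(a)$ has color $i$ and degree $a_i$. The {\it variables of $J$}
are those occurring in these monomials. Two polarizations are {\it equivalent}
if they differ by renaming variables within colors, and {\it isomorphic} if we
also allow the colors to be permuted.

Suppose $J'$ is a polarization and $\pi$ is a color preserving map from the
variables of $J'$ to those of $J$, with $\pi(\mu'(a))=\mu(a)$ for all $a$. The
polarization $J$ is a {\it separated model} if every such $\pi$ is bijective.
\end{definition}

An ideal generated by monomials of degrees $a\in G$ is a lifting if and only
if the differences of variables of the same color give a regular sequence on
its quotient ring \cite[Cor.~1.11]{CDG}. So these notions agree with those of
\cite[Section 2]{AFL}.

\begin{lemma}[{\cite[Lemma 2.5, Remark 2.6, Cor.~2.7]{AFL}}]\label{lem:afl}
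Let $J$ be a polarization of $I$.
\begin{itemize}
\item[a.] If $a,b\in G$ satisfy $a_i\leq b_i$ and $a_j\geq b_j$ for all
$j\neq i$, then $\mu_i(a)$ divides $\mu_i(b)$.
\item[b.] If $I$ is Artinian, the product of all color $i$ variables of $J$ is
a generator of $J$, and $J$ is a separated model.
\end{itemize}
\end{lemma}

For a set $E$ of colors let $J|_E$ be generated by the $\mu(a)$ with $a$
supported on $E$. It agrees with $J$ in the degrees supported on $E$, so it is
a polarization of $I\cap k[x_i : i\in E]$.

\subsection{Polarizations of Artinian ideals}\label{subsec:artin}
Let $I$ be Artinian, and let $J$ be generated by squarefree monomials of
degrees $a\in G$. Then $J$ is a polarization if and only if it is
Cohen--Macaulay of codimension $m$, since in that case the variable
differences form a system of parameters.

The minimal primes of a polarization $J$ then have the form
$P_c=(c_1,\ldots,c_m)$, where $c_i$ is a variable of color $i$. We write
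$C(J)$ for the set of these tuples $c$. A squarefree monomial lies in $J$ if
and only if it meets every $c\in C(J)$.

By Lemma \ref{lem:afl}a, every polarization of $(x_1,x_2)^d$ is a {\it
staircase} of degree $d$. This means that the variables of the two colors have
orderings $u_0,u_1,\ldots$ and $v_0,v_1,\ldots$ such that
\begin{equation}\label{eq:stair}
J=(u_0\cdots u_{p-1}\,v_0\cdots v_{q-1} : p+q=d), \qquad
C(J)=\{(u_r,v_s) : r+s\leq d-1\}.
\end{equation}

\section{Problems}\label{sec:prob}

Before turning to the main results we record three questions which they leave
open. First, Theorem \ref{thm:main} describes the points and the components of
$\HH(I,S)$, but not its scheme structure.

\begin{problem}
Is $\HH(I,S)$ reduced when $I$ is Artinian?
\end{problem}

Next, Theorem \ref{thm:rigid} separates polarizations on Grothendieck's
Hilbert scheme only after extending them.

\begin{problem}
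When do two polarizations of $\mm^n$ lie on a common component of the Hilbert
scheme of $\PP^{mn-1}$?
\end{problem}

Finally, for $m\geq 4$ we find only the order of growth of the logarithm of
the number of polarizations of $\mm^n$.

\begin{problem}
Is this logarithm asymptotic to a constant times $n^{m-1}$, and if so what is
the constant?
\end{problem}

\section{Liftings come from polarizations}\label{sec:main}

In this section we classify the liftings of $I$ and the components of
$\HH(I,S)$. The proof has two steps. We first show that the generators of a
lifting split into monochrome factors. We then show that only the divisibility
relations among these factors matter.

\subsection{Statement and examples}
We assume the following about $I$.
\begin{itemize}
\item[$(*)$] For every $a\in G$ and all $i\neq j$, one of the monomials
$x^a x_i^N/x_j^{a_j}$ and $x^a x_j^N/x_i^{a_i}$ lies in $I$ for large $N$.
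\end{itemize}
Artinian ideals satisfy $(*)$. So do Borel-fixed ideals in any characteristic,
since they satisfy $I:x_j^\infty=I:(x_1,\ldots,x_j)^\infty$
\cite[Prop.~15.24]{Ei}.

Let $J$ be a polarization. Call two variables of $J$ {\it twins} if they have
the same color and divide the same generators. A {\it substitution} $f$
assigns to each twin class $\tau$, say of color $i(\tau)$, a nonzero form
$f_\tau\in k[X_{i(\tau)}]$ of degree $|\tau|$. It gives the ideal
\[ J(f)=\Big(\prod_{\tau\sus\mu(a)} f_\tau \;:\; a\in G\Big)\sus S. \]
If $|X_i|=2$ for all $i$, each $f_\tau$ is a product of linear forms. A
substitution then just replaces every variable of $J$ by a nonzero linear form
of the same color. Write $\HH_J$ for the set of all ideals $J(f)$.

\begin{theorem}\label{thm:main}
Let $I$ satisfy $(*)$.
\begin{itemize}
\item[a.] An ideal $K\sus S$ is a lifting of $I$ if and only if $K=J(f)$ for
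some polarization $J$ of $I$ and some substitution $f$.
\item[b.] Suppose $|X_i|\geq 2$ for all $i$. Then $J\mapsto\HH_J$ is a
bijection from the equivalence classes of separated models of $I$ to the
irreducible components of $\HH(I,S)$, and
\[ \dim\HH_J=\sum_\tau
\left[\binom{|\tau|+|X_{i(\tau)}|-1}{|\tau|}-1\right]. \]
\end{itemize}
In particular, for Artinian $I$ the components correspond to the equivalence
classes of all polarizations.
\end{theorem}

Some hypothesis is needed. The liftings of $(x_1x_2)$ are given by all nonzero
bilinear forms, and most of these are irreducible.

\begin{example}\label{ex:three}
Let $I=(x,y,z)^n$. The triangular array of generators of $I$ has $\binom n2$
down-triangles. By \cite[Cor.~4.7 and Prop.~5.1]{AFL}, an equivalence class of
polarizations amounts to choosing at most one edge in each of them. So
$\HH(I,S)$ has exactly $4^{\binom n2}$ components when all $|X_i|\geq2$.
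\end{example}

\begin{example}
The ideal $I=(x^2,xy,y^2,xz,yz)$ is Borel-fixed. Up to equivalence, its
polarizations are obtained by adding to $(x_1x_2,x_1y_1,y_1y_2)$ one of
\[ (x_1z_1,y_1z_2), \quad (x_2z_1,y_1z_1), \quad (x_1z_1,y_2z_1), \quad
(x_1z_1,y_1z_1). \]
The last one comes from the first by identifying $z_1$ with $z_2$, and the
other three are separated models. When all $|X_i|=2$ we get three components,
of dimensions $6$, $5$ and $5$.
\end{example}

\subsection{Splitting the generators}

\begin{lemma}\label{lem:split}
Let $I$ satisfy $(*)$ and let $K=(g_a : a\in G)$ be a lifting. Then every $g_a$
is a product of monochrome forms.
\end{lemma}

\begin{proof}
Fix $a\in G$ and colors $i\neq j$. We show that no irreducible factor of $g_a$
involves both of these colors.

\medskip
\noindent {\bf Part A.} We reduce to two colors. Let
\[ G'=\{u\in G : u_l\leq a_l \text{ for all } l\neq i,j\}, \qquad
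I'=(x_i^{u_i}x_j^{u_j} : u\in G'). \]
The monomial $x_i^{a_i}x_j^{a_j}$ is a minimal generator of $I'$. By $(*)$ the
ideal $I'$ contains a power of $x_i$ or of $x_j$, and we may assume it
contains a power of $x_i$.

Take coordinates as in Lemma \ref{lem:gin}, and a term order as there which
first compares the parts of monomials in $X_i\cup X_j$. The $S$-pair of $g_u$
and $g_v$, for $u,v\in G'$, has degree at most $a_l$ in each color
$l\neq i,j$. Its reduction to zero can therefore only use forms $g_w$ with
$w\in G'$. So these forms are a Gr\"obner basis of the ideal $K'$ that they
generate.

Let $L$ be the field of rational functions in the variables of the other
colors, and let $R=L[X_i,X_j]$. Clearing denominators shows that the initial
ideal of $K'R$ is $I'R$. So $K'R$ is a lifting of $I'$ over $L$, and $g_a$
spans its part of bidegree $(a_i,a_j)$.

\medskip
\noindent {\bf Part B.} Let $(p_s,q_s)$, $s=0,\ldots,r$, be the degrees of the
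minimal generators of $I'$, with $p_0>\cdots>p_r$ and $0=q_0<\cdots<q_r$. Let
$\gamma_s$ be the corresponding generators of $K'R$. Only $\gamma_{s-1}$ and
$\gamma_s$ contribute to bidegree $(p_{s-1},q_s)$. The two monomial generators
have a relation in this bidegree, and the Hilbert functions agree. Hence there
is a relation
\[ Q\,\gamma_{s-1}=P\,\gamma_s, \qquad 0\neq Q\in L[X_j], \quad
0\neq P\in L[X_i]. \]
Every irreducible factor of $\gamma_s$ thus divides $Q$ or $\gamma_{s-1}$.
Since $\gamma_0\in L[X_i]$, induction shows that no irreducible factor of any
$\gamma_s$ in $R$ involves both colors. By Gauss' lemma the same holds for the
irreducible factors of $g_a$ in $S$.
\end{proof}

\subsection{Exchanging the factors}
The next lemma holds for every monomial ideal $I$.

\begin{lemma}\label{lem:exchange}
Let $(g_{a,1}\cdots g_{a,m} : a\in G)$ be a lifting of $I$, where $g_{a,i}$
has color $i$ and degree $a_i$. Let $\tilde g_{a,i}$ be nonzero forms of color
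$i$ and degree $a_i$, possibly in other variables, such that
\[ g_{a,i}\mid g_{b,i} \quad\Longrightarrow\quad
\tilde g_{a,i}\mid\tilde g_{b,i} \]
for all $a,b\in G$ and all $i$. Then
$(\tilde g_{a,1}\cdots\tilde g_{a,m} : a\in G)$ is a lifting of $I$.
\end{lemma}

\begin{proof}
We may change one color $i$ at a time. Write $S=k[X_i]\otimes S'$ and
$K=(g_{a,i}h_a : a\in G)$ with $h_a\in S'$. Fix a degree $c$ of $S'$ and put
$W_a=(h_aS')_c$. The part of $K$ having degree $c$ in $S'$ is the
$k[X_i]$-module
\[ M=\sum_{a\in G} k[X_i]\,g_{a,i}\otimes W_a. \]
Let $\rho_d=\dim\sum_{a_i\leq d}W_a$. Choose a basis $w_1,\ldots,w_r$ of
$\sum_a W_a$, with $w_s\in W_{a(s)}$, such that for each $d$ exactly $\rho_d$
of the $a(s)$ have $i$-th coordinate at most $d$. The elements
$g_{a(s),i}\otimes w_s$ are a basis of a free submodule $F\sus M$.

The corresponding part $M^0$ of $IS$ is free. It has $\rho^0_d$ basis elements
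of degree at most $d$, where $\rho^0_d$ is defined like $\rho_d$ using the
monomials $x^a/x_i^{a_i}$. Lemma \ref{lem:gin}a gives $\rho_d\geq\rho^0_d$.
Put $\delta_e=\dim k[X_i]_e-\dim k[X_i]_{e-1}$, so that $\delta_e\geq0$ and
$\delta_0=1$. For each $e$,
\[ \dim F_e=\sum_{d\leq e}\rho_d\,\delta_{e-d}\;\geq\;
\sum_{d\leq e}\rho^0_d\,\delta_{e-d}=\dim M^0_e=\dim M_e. \]
Therefore $F=M$, and $\rho_d=\rho^0_d$ for all $d$.

Let $w=\sum\lambda_sw_s$ lie in $W_a$. Since $g_{a,i}\otimes w\in F$, the form
$g_{a(s),i}$ divides $g_{a,i}$ whenever $\lambda_s\neq0$. Then
$\tilde g_{a(s),i}$ divides $\tilde g_{a,i}$ for these $s$. So the module
built from the forms $\tilde g_{a,i}$ is generated by the elements
$\tilde g_{a(s),i}\otimes w_s$. It is free with $\rho^0_d$ basis elements of
degree at most $d$, and so it has the required Hilbert function.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

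\begin{proof}[Proof of Part a]
A substitution preserves divisibility among the $\mu_i(a)$. So $J(f)$ is a
lifting by Lemma \ref{lem:exchange}.

Conversely let $K$ be a lifting. By Lemma \ref{lem:split} its generators are
products $g_{a,1}\cdots g_{a,m}$. Consider the pairs $(p,s)$, where $p$ is an
irreducible form of color $i$, taken up to a scalar, and $s\geq1$ is such that
$p^s$ divides some $g_{a,i}$. For each pair introduce a block of $\deg p$ new
variables of color $i$. Let $\mu_i(a)$ be the product of the blocks $(p,s)$
with $p^s\mid g_{a,i}$.

This preserves degrees and divisibility. By Lemma \ref{lem:exchange} the
squarefree monomials $\mu(a)$ generate a polarization $J$. Each twin class
$\tau$ is a union of blocks. Letting $f_\tau$ be the product of the
corresponding forms $p$, we get $K=J(f)$.
\end{proof}

\begin{proof}[Proof of Part b]
The substitutions for $J$, up to scalars, form a product of projective spaces.
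By part a, the ideals $J(f)$ have constant Hilbert function over this reduced
base, so $f\mapsto J(f)$ is a morphism to $\HH(I,S)$. Its image $\HH_J$ is
closed and irreducible. Its fibers are finite, since $J(f)$ determines the
generators $g_a$ up to scalars and each $f_\tau$ divides one of them. This
gives the dimension. There are finitely many equivalence classes of
polarizations, and by part a the sets $\HH_J$ cover $\HH(I,S)$.

Suppose $J$ is not a separated model. Choose $J'$ and a non-injective $\pi$ as
in the definition, and a variable $v$ of $J$ with at least two preimages. Let
$\tau$ be the twin class of $v$, and take a new copy $\tau_{v'}$ of $\tau$ for
each $v'\in\pi^{-1}(v)$. If $v\in\mu(a)$, then $\mu'(a)$ contains exactly one
such $v'$, and we let $\mu''(a)$ be $\mu(a)$ with $\tau$ replaced by
$\tau_{v'}$. Otherwise we let $\mu''(a)=\mu(a)$.

Divisibility among the $\mu'_i(a)$ implies divisibility among the
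$\mu''_i(a)$. By Lemma \ref{lem:exchange} we get a polarization $J''$, with
more variables than $J$. Using the form $f_\tau$ on every copy of $\tau$ shows
that $\HH_J\sus\HH_{J''}$. The number of variables of a polarization is
bounded. So the sets $\HH_J$ with $J$ a separated model already cover
$\HH(I,S)$.

Finally suppose that $J$ is a separated model and $\HH_J\sus\HH_{J'}$. Since
$|X_i|\geq2$, we may choose pairwise non-proportional linear forms $\ell_v$ of
the right colors, one for each variable $v$ of $J$. Substituting them gives an
ideal $J(f)$, which equals some $J'(f')$. Each $f'_{\tau'}$ divides a generator
of this ideal, so up to a scalar it is a product of $|\tau'|$ distinct forms
$\ell_v$. Map $\tau'$ bijectively to these variables $v$. This defines a color
preserving map $\pi$ with $\pi(\mu'(a))=\mu(a)$ for all $a$. It is bijective,
so $J'$ is equivalent to $J$.

The last statement of the theorem follows from Lemma \ref{lem:afl}b.
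\end{proof}

\section{Two variables of each color: Finite subschemes of $(\PP^1)^m$}
\label{sec:acm}

Here $X_i=\{x_i,y_i\}$, so $S$ is the coordinate ring of $(\PP^1)^m$. A
subscheme $Z$ is arithmetically Cohen--Macaulay if its saturated ideal $I_Z$
has a Cohen--Macaulay quotient ring.

\begin{corollary}\label{cor:acm}
A nonempty finite subscheme $Z\sus(\PP^1)^m$ is arithmetically Cohen--Macaulay
if and only if $I_Z=J(f)$, where $J$ is a polarization of an Artinian monomial
ideal.

In this case $Z$ is defined near each of its points by monomials in local
coordinates on the $m$ factors. Moreover it is a flat limit of reduced
arithmetically Cohen--Macaulay subschemes with the same Hilbert function.
\end{corollary}

\begin{proof}
Let $Z$ be arithmetically Cohen--Macaulay, and choose coordinates so that no
$y_i$ vanishes at a point of $Z$. Then $y_1,\ldots,y_m$ is a system of
parameters of $S/I_Z$, and hence a regular sequence. The quotient is
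$k[x_1,\ldots,x_m]/I$, where $I$ is Artinian and $\ZZ^m$-graded, that is,
monomial. So $I_Z$ is a lifting of $I$, and Theorem \ref{thm:main} applies.

Conversely $J(f)$ is Cohen--Macaulay of codimension $m$ by Lemma
\ref{lem:gin}, and it contains a monochrome form of each color. Its associated
primes are thus ideals of points, so it is the saturated ideal of a finite
subscheme.

The generators of $J(f)$ are products of linear forms. At a given point, those
linear forms of color $i$ which vanish are proportional, and the others are
units. This gives the local description. If the linear forms in $f$ are
pairwise non-proportional, the subscheme is reduced because $J$ is squarefree.
Such substitutions are dense.
\end{proof}

\begin{corollary}\label{cor:gb}
Let $I$ be an Artinian monomial ideal. An ideal
$\mathfrak a\sus k[x_1,\ldots,x_m]$ has initial ideal $I$ for every term order
if and only if it is obtained from a polarization of $I$ by replacing each
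variable $v$ of color $i$ by $x_i-\alpha_v$, for some scalars $\alpha_v$.
\end{corollary}

\begin{proof}
Extend any term order to $S$ by comparing the parts in $x_1,\ldots,x_m$ first.
Dehomogenizing a form then dehomogenizes its initial monomial.

Suppose all initial ideals of $\mathfrak a$ equal $I$. Consider an element of
a reduced Gr\"obner basis, with initial term $x^a$. Its other terms $x^u$ lie
outside $I$. If some $u_i>a_i$, a lexicographic order with $x_i$ first would
give it an initial term outside $I$. So $u\leq a$, as is also noted in
\cite{LZD,DHRS}, and the element homogenizes to a form $g_a$ of degree $a$.
The $g_a$ generate an ideal with initial ideal $IS$, which is thus a lifting.
Now apply Theorem \ref{thm:main}. No $y_i$ divides $g_a$, since $x^a$ occurs
in $g_a$.

Conversely, substituting $x_i-\alpha_vy_i$ in a polarization gives a lifting
whose generators have initial terms $x^a$ for each of our extended orders. So
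its initial ideal is $IS$, and its dehomogenization has initial ideal $I$.
\end{proof}

\section{Rigid polarizations}\label{sec:rigid}

We now turn to Grothendieck's Hilbert scheme. We find a combinatorial
condition which excludes nontrivial first order deformations. We then surround
a given polarization by a collar, so that this condition holds.

\subsection{Statement}
Let $J$ be a polarization of $\mm^n$ with $m,n\geq2$, and let $S$ be the
polynomial ring in its $mn$ variables. Since $S/J$ has depth at least two, the
tangent space at $J$ to the Hilbert scheme of $\PP^{mn-1}$ is
$\Hom_S(J,S/J)_0$. Here the subscript refers to the standard grading.

We call $J$ {\it rigid} if this space is spanned by the derivations
$v\,\partial/\partial w$, where $v,w$ are variables. The orbit map of
$GL_{mn}$ is then surjective on tangent spaces. So $J$ is a smooth point, its
orbit is open, and the closure of the orbit is an irreducible component.
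Different open orbits give different components. By Lemma \ref{lem:gin} all of
these components contain the point $\mm^nS$.

Let $q_m(n)$ be the number of isomorphism classes of polarizations of $\mm^n$,
and let $r_m(n)$ be the number of orbits of rigid ones.

\begin{theorem}\label{thm:rigid}
Let $m\geq3$ and $n\geq2$.
\begin{itemize}
\item[a.] Every polarization $J$ of $\mm^n$ is obtained from a rigid
polarization $J^+$ of $\mm^{n+2m}$ by setting $2m$ variables equal to $1$.
\item[b.] The $J^+$ can be chosen so that the orbit of $J^+$ determines $J$ up
to isomorphism. Hence
\[ q_m(n)\leq r_m(n+2m)\leq q_m(n+2m). \]
\item[c.] For fixed $m$ we have $\log r_m(n)=\Theta(n^{m-1})$ as
$n\to\infty$. For $n\geq8$,
\[ \tfrac16\cdot4^{\binom{n-6}2}\leq r_3(n)\leq4^{\binom n2}. \]
\end{itemize}
\end{theorem}

\subsection{First order deformations}
First order deformations of Stanley--Reisner rings are described in general by
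Altmann and Christophersen \cite{AC}. For polarizations a short direct
argument gives what we need. For $c\in C(J)$ and a variable $x$ of color $i$,
write $c[x]$ for $c$ with $c_i$ replaced by $x$.

\begin{definition}
Let $B$ be a set of at least two variables of one color $i$, and let $A$ be a
set of variables of other colors. Put
\[ W=\{c\in C(J) : c_i\in B,\ c\cap A=\emptyset\}. \]
The pair $(A,B)$ is a {\it flex} of $J$ if $W$ is nonempty and $c[x]\in W$ for
all $c\in W$ and $x\in B$.
\end{definition}

\begin{lemma}\label{lem:flex}
If every flex of $J$ has $|A|>|B|$, then $J$ is rigid.
\end{lemma}

\begin{proof}
Let $F_i\in J$ be the product of all variables of color $i$. The $F_i$
generate $J$ locally at each minimal prime, and $S/J$ is reduced. So a
homomorphism $\varphi:J\to S/J$ is determined by the elements $\varphi(F_i)$.

Let $\varphi\neq0$ have standard degree zero and be homogeneous for the fine
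grading by monomials. Its fine degree is a quotient $u/u'$ of coprime
monomials of equal degree. Choose $i$ with $\varphi(F_i)\neq0$. After scaling,
$\varphi(F_i)=F_iu/u'$. So $u'$ is the product of a set $B$ of variables of
color $i$. This set is nonempty since $\varphi(F_i)\notin J$, and therefore
$\varphi(F_j)=0$ for $j\neq i$.

If $B=\{w\}$, then $u$ is a variable. The maps $\varphi$ and
$u\,\partial/\partial w$ agree on all the $F_j$, so they are equal.

Suppose $|B|\geq2$. Let $A$ be the set of variables of colors other than $i$
which divide $u$, so $|A|\leq|B|$. The set $W$ consists of those $c\in C(J)$
with $\varphi(F_i)\notin P_c$, and is thus nonempty. Let $c\in W$ and
$x\in B$, and suppose $c[x]\notin C(J)$. Let $U$ be the product of all
variables outside $c[x]$. It meets every member of $C(J)$, so $U\in J$. Since
$x$ divides $u'$ but not $Uu$, we have $\varphi(U)=0$. On the other hand
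$xU=F_iU'$ with $U'\notin P_c$, so
\[ x\,\varphi(U)=U'\varphi(F_i)\notin P_c. \]
This is a contradiction. Hence $(A,B)$ is a flex with $|A|\leq|B|$, which the
hypothesis excludes.
\end{proof}

\subsection{Collars}
In this subsection $m\geq2$, and $J$ is a polarization of $\mm^n$. Introduce
two new {\it heavy} variables $y_{i0},y_{i1}$ of each color $i$. For
$h\in\{0,1,2\}^m$ put
\[ y^h=\prod_{i=1}^m\prod_{s<h_i}y_{is}, \qquad E(h)=\{i : h_i=2\}, \qquad
d(h)=n+2m-\sum_i h_i. \]

\begin{definition}
A {\it collar} of $J$ is a family of ideals $J_h$, for $h\in\{0,1,2\}^m$, not
involving heavy variables, such that:
\begin{itemize}
\item[i.] $J_h$ is a polarization of $(x_i : i\in E(h))^{d(h)}$, and $J_h=0$
if $E(h)$ is empty.
\item[ii.] $J_{(2,\ldots,2)}=J$, and $J_h\sus J_{h'}$ whenever $h\leq h'$.
\end{itemize}
Given a collar, we let $J^+=\sum_h y^hJ_h$.
\end{definition}

Setting the heavy variables equal to $1$ turns $J^+$ into $J$. For a tuple $c$
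with one variable of each color, let $h(c)_i=s$ if $c_i=y_{is}$, and let
$h(c)_i=2$ if $c_i$ is not heavy. The filtrations in the next two proofs are
of the kind familiar from basic double linkage.

\begin{lemma}\label{lem:collar}
\begin{itemize}
\item[a.] The ideal $J^+$ is a polarization of $\mm^{n+2m}$.
\item[b.] We have $c\in C(J^+)$ if and only if $J_{h(c)}\sus P_c$.
\item[c.] If $c\in C(J^+)$ and $s<h(c)_j$, then $c[y_{js}]\in C(J^+)$.
\item[d.] Let $i\neq j$, and fix a heavy variable $c_l$ of each color
$l\neq i,j$. The pairs $(c_i,c_j)$ with $c\in C(J^+)$ form a staircase as in
\eqref{eq:stair}, whose orderings begin with $y_{i0},y_{i1}$ and with
$y_{j0},y_{j1}$.
\end{itemize}
\end{lemma}

\begin{proof}
a. For each $a\in\NN^m$ of total degree $n+2m$ there is exactly one generator
of degree $a$. It is squarefree, and comes from the $h$ with
$h_i=\min(a_i,2)$. By Subsection \ref{subsec:artin} it remains to show that
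$J^+$ is Cohen--Macaulay of codimension $m$.

List the $h$ in an order refining the componentwise order. Let $D_h$ be the sum
of $J^+$ and the ideals $(y^{h'})$ with $h'$ later than $h$. The rings
$S/(D_h:y^h)$ are the successive quotients of a filtration of $S/J^+$. If
$h'\not\leq h$, then $y^{h'}:y^h$ is divisible by $y_{l,h_l}$ for some
$l\notin E(h)$. Each of these variables arises from $h'=h+e_l$. If $h'\leq h$,
then $J_{h'}\sus J_h$. So
\[ D_h:y^h=(y_{l,h_l} : l\notin E(h))+J_h. \]
This ideal is Cohen--Macaulay of codimension $m$ for every $h$, and hence so
is $J^+$.

b. We have $y^h\notin P_c$ exactly when $h\leq h(c)$. Now use that the $J_h$
are nested.

c. Let $c'=c[y_{js}]$. Then $J_{h(c')}\sus J_{h(c)}\sus P_c$. The generators of
$J_{h(c')}$ do not involve color $j$, so $J_{h(c')}\sus P_{c'}$.

d. The ideals $J_h$ with $h_l=h(c)_l$ for all $l\neq i,j$ form a collar in the
two colors $i,j$. Apply parts a and b to it.
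\end{proof}

\begin{lemma}\label{lem:exist}
Every polarization $J$ of $\mm^n$ has a collar.
\end{lemma}

\begin{proof}
Take new variables $z_1,\ldots,z_m$, with $z_i$ of color $i$, and let
\[ J^{(1)}=\sum_{i=1}^m z_i\cdot J|_{\{i,\ldots,m\}}\sus J. \]
This ideal has one squarefree generator in each degree $a$ of total degree
$n+1$. Adding $z_1,\ldots,z_m$ to it one at a time gives a filtration of its
quotient ring. The successive quotients are defined by the ideals
$(z_1,\ldots,z_{i-1})+J|_{\{i,\ldots,m\}}$ and by $(z_1,\ldots,z_m)$. All of
these are Cohen--Macaulay of codimension $m$, so $J^{(1)}$ is a polarization
of $\mm^{n+1}$.

Repeating this gives polarizations
$J=J^{(0)}\supseteq J^{(1)}\supseteq J^{(2)}\supseteq\cdots$ of the successive
powers. The ideals $J_h=J^{(d(h)-n)}|_{E(h)}$ form a collar.
\end{proof}

\subsection{Flexes of a collar}

\begin{lemma}\label{lem:key}
Let $(A,B)$ be a flex of $J^+$ with $|A|\leq|B|$, where $B$ has color $i$.
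Then for every $j\neq i$, the set $A$ contains at least $|B|-1$ variables of
color $j$ different from $y_{j0}$.
\end{lemma}

\begin{proof}
Put $N=n+2m$.

\medskip
\noindent {\bf Case 1.} For some $j\neq i$, both $y_{j0}$ and $y_{j1}$ lie in
$A$. We derive a contradiction. Let $\nu_t$ be the generator of $J^+$ of degree
$(N-t)e_i+te_j$. The color $j$ part of $\nu_2$ is $y_{j0}y_{j1}$. For $c\in W$
and $x\in B$, the tuple $c[x]$ meets $\nu_2$ and avoids $A$, so $x\in\nu_2$.
Thus $B\sus\nu_2$.

By Lemma \ref{lem:afl}a, the color $i$ part of $\nu_t$ loses one variable each
time $t$ increases. So for some $t\geq3$ and some $x\in B$ we have
$\nu_t\cap B=B\setminus\{x\}$. Let
\[ U=(\nu_t\setminus B)\cup A. \]
Suppose $c\in C(J^+)$ avoids $U$. It meets $\nu_t$, so $c_i\in B$ and
$c\in W$. Then $c[x]$ lies in $C(J^+)$ and avoids $\nu_t$, which is
impossible. Hence $U\in J^+$ and $|U|\geq N$. Since $y_{j0}$ and $y_{j1}$ lie
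in both $\nu_t$ and $A$,
\[ N\leq|U|\leq N-(|B|-1)+|A|-2. \]
This gives $|A|>|B|$, contrary to assumption.

\medskip
\noindent {\bf Case 2.} Every color $j\neq i$ has a heavy variable outside
$A$. By Lemma \ref{lem:collar}c there is a $c\in W$ with $c_j$ heavy for all
$j\neq i$. Fix $j$, and consider the staircase of Lemma \ref{lem:collar}d
through $c$ in the colors $i,j$. Let it have degree $d$ and orderings $(u_r)$
and $(v_s)$.

All elements of $B$ occur in this staircase. Let $u_r$ and $u_{r'}$ be the
first and the last of them, so that $r'-r\geq|B|-1$ and $r'\leq d-1$. For
$d-r'\leq s\leq d-1-r$, the pair $(u_r,v_s)$ is in the staircase and
$(u_{r'},v_s)$ is not. By the definition of a flex, these $r'-r$ variables
$v_s$ lie in $A$. They all have $s\geq1$, so none of them is $y_{j0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}, Part a, for $m\geq4$]
Take any collar of $J$. A flex of $J^+$ with $|A|\leq|B|$ would have
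$|A|\geq3(|B|-1)>|B|$ by Lemma \ref{lem:key}. So there is none, and $J^+$ is
rigid by Lemma \ref{lem:flex}.
\end{proof}

\section{Three variables case: A twisted collar}\label{sec:three}

For $m=3$, Lemma \ref{lem:key} leaves open the possibility $|A|=|B|=2$. We
exclude it by a particular choice of collar.

Call the variables of $J$ {\it old}. For each color $i$ introduce four {\it
light} variables $z_{i1},\ldots,z_{i4}$. Let $j<l$ be the other two colors.
The staircases $J|_{\{i,j\}}$ and $J|_{\{i,l\}}$ give two orderings of the $n$
old variables of color $i$. Extend the first by $z_{i1},z_{i2}$ and the second
by $z_{i3},z_{i1}$. We call these the orderings of color $i$ {\it for the
pairs} $\{i,j\}$ and $\{i,l\}$. Now define the collar.

\begin{itemize}
\item If $E(h)$ is a pair of colors and the remaining entry of $h$ is $s$, let
$J_h$ be the staircase of degree $n+2-s$ in the two orderings for this pair.
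\item If $E(h)=\{i\}$, let $J_h$ be generated by the product of the old
variables of color $i$ and the following light variables:
\[ \begin{array}{c|cccc}
(h_j,h_l) & (0,0) & (1,0) & (0,1) & (1,1)\\ \hline
 & z_{i1}z_{i2}z_{i3}z_{i4} & z_{i1}z_{i2}z_{i3} & z_{i1}z_{i3}z_{i4}
 & z_{i1}z_{i3}
\end{array} \]
\end{itemize}

These ideals are nested. Indeed, staircases in fixed orderings decrease as the
degree increases, and the monomials in the table divide each other as
required. Raising $h_j$ from $1$ to $2$ gives a staircase whose color $i$
generator has light part $z_{i1}z_{i2}$ or $z_{i1}$, for $h_l=0$ or $1$. This
divides the entry $(1,0)$ or $(1,1)$ respectively. Raising $h_l$ from $1$ to
$2$ gives the light part $z_{i3}z_{i1}$ or $z_{i3}$, for $h_j=0$ or $1$. This
divides the entry $(0,1)$ or $(1,1)$ respectively.

Consider the staircases of Lemma \ref{lem:collar}d in the colors $i,j$ through
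$y_{l0}$, and in the colors $i,l$ through $y_{j0}$. Reading off the
generators, we see that they order the variables of color $i$ as
\begin{equation}\label{eq:orders}
\begin{aligned}
& y_{i0},\ y_{i1},\ \text{old variables},\ z_{i1},\ z_{i2},\ z_{i3},\ z_{i4},\\
& y_{i0},\ y_{i1},\ \text{old variables},\ z_{i3},\ z_{i1},\ z_{i4},\ z_{i2},
\end{aligned}
\end{equation}
respectively. The old variables appear in their ordering for the relevant
pair.

\begin{proof}[Proof of Theorem \ref{thm:rigid}, Part a, for $m=3$]
Suppose $(A,B)$ is a flex of $J^+$ with $|A|\leq|B|$, where $B$ has color $i$.
By Lemma \ref{lem:key}, $|B|=2$ and $A$ consists of one variable of color $j$
and one of color $l$, different from $y_{j0}$ and $y_{l0}$. In Case 2 of its
proof we may therefore take $c_j=y_{j0}$ and $c_l=y_{l0}$. That proof then
shows that the two elements of $B$ are consecutive in both orderings
\eqref{eq:orders}. No pair containing a light variable has this property. Two
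cases remain.

\medskip
\noindent {\bf Case 1.} The set $B$ contains a heavy variable. Write
$B=\{y_{is},x\}$, where $x$ comes after $y_{is}$. Let $(v_p)$ and $(w_q)$ be
the orderings of the colors $j$ and $l$ for the pair $\{j,l\}$. By Lemma
\ref{lem:collar}b, when $p+q=n+1-s$ we have
\[ (y_{is},v_p,w_q)\in C(J^+), \qquad (x,v_p,w_q)\notin C(J^+). \]
So $A$ meets each of these $n+2-s\geq3$ disjoint pairs $\{v_p,w_q\}$. This is
impossible since $|A|=2$.

\medskip
\noindent {\bf Case 2.} Both elements of $B$ are old. Let $(u_r)$ and $(v_p)$
be the orderings of the colors $i$ and $j$ for the pair $\{i,j\}$, so that
$B=\{u_r,u_{r+1}\}$ for some $r$. For $s=0,1$, Lemma \ref{lem:collar}b gives
\begin{equation}\label{eq:shift}
(u_r,v_{n+1-r-s},y_{ls})\in C(J^+), \qquad
(u_{r+1},v_{n+1-r-s},y_{ls})\notin C(J^+).
\end{equation}
Taking $s=0$ shows that the color $j$ element of $A$ is $v_{n+1-r}$, which is
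not heavy. In the same way the color $l$ element of $A$ is not heavy. But then
the first triple in \eqref{eq:shift} with $s=1$ avoids $A$, so it lies in $W$.
This contradicts the definition of a flex.

\medskip
So there is no such flex, and $J^+$ is rigid by Lemma \ref{lem:flex}.
\end{proof}

\section{Counting the components}\label{sec:count}

We finish the proof of Theorem \ref{thm:rigid} by recovering $J$ from $J^+$
and estimating the number of polarizations.

\begin{proof}[Proof of Theorem \ref{thm:rigid}, Part b]
Bruns and Gubeladze \cite{BG} show that a Stanley--Reisner ring determines its
simplicial complex up to isomorphism. So the orbit of $J^+$ determines the set
system $C(J^+)$ up to a bijection of variables. We recover $C(J)$ from this
set system.

For every variable $x$, the tuple consisting of $x$ and the $y_{j0}$ of the
other colors lies in $C(J^+)$, by Lemma \ref{lem:collar}d. So two distinct
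variables have the same color if and only if they form the symmetric
difference of two members of $C(J^+)$. This recovers the partition into
colors.

By Lemma \ref{lem:collar}c and d, the variable $y_{i0}$ lies in strictly more
members of $C(J^+)$ than $y_{i1}$ does, and $y_{i1}$ lies in strictly more
members than any of the remaining variables of color $i$. This recovers the
heavy variables. Finally, by Lemma \ref{lem:collar}b, the members of $C(J^+)$
with no heavy variable form $C(J)$.

This proves $q_m(n)\leq r_m(n+2m)$. The other inequality holds because
isomorphic polarizations lie in the same orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}, Part c]
For $m=3$, Example \ref{ex:three} gives
$4^{\binom n2}/6\leq q_3(n)\leq4^{\binom n2}$, and the stated bounds follow
from part b. For general $m$ it is enough, again by part b, to show that
$\log q_m(n)=\Theta(n^{m-1})$. Let $G$ be the set of exponents of degree $n$,
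so $|G|=\Theta(n^{m-1})$.

\medskip
\noindent {\it Lower bound.} Start from the standard polarization, with
$\mu_i(a)=x_{i1}\cdots x_{ia_i}$. For any chosen set of $a\in G$ with $a_1$
odd and $a_1<n$, replace $x_{1,a_1}$ by $x_{1,a_1+1}$ in $\mu_1(a)$. The
divisibilities of Lemma \ref{lem:afl}a still hold.

By \cite[Thm.~4.5]{AFL}, such monomials generate a polarization provided that,
for each $b\in\NN^m$ of total degree $n+1$, the generators of degrees $b-e_j$
are connected by linear syzygies. If $b_1=0$, these generators are all
standard. If $b_1>0$, the one of degree $b-e_1$ has a linear syzygy with each
of the others, because the colors $2,\ldots,m$ are standard.

We obtain $2^{\Theta(n^{m-1})}$ distinct polarizations in the same variables.
An isomorphism class contains at most $(mn)!$ of them, and
$\log(mn)!=o(n^{m-1})$ since $m\geq3$.

\medskip
\noindent {\it Upper bound.} Consider the color $1$ parts $\mu_1(a)$ of a
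polarization. After renaming variables, we may assume they are standard when
$a$ is supported on $\{1,2\}$. They are trivial when $a_1=0$. For any other
$a$, choose $l\geq3$ with $a_l>0$. Lemma \ref{lem:afl}a gives
\[ \mu_1(a-e_1+e_2)\ \big|\ \mu_1(a)\ \big|\ \mu_1(a+e_1-e_l). \]
The two outer monomials differ in degree by two, so they leave at most two
choices for $\mu_1(a)$. Both outer exponents precede $a$ when we order
lexicographically by $(a_3+\cdots+a_m,\,a_1)$. Up to renaming there are thus
at most $2^{|G|}$ possibilities in each color, and $q_m(n)\leq2^{m|G|}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} A.~Almousa, G.~Fl{\o}ystad and H.~Lohne, \emph{Polarizations of
powers of graded maximal ideals}, J. Pure Appl. Algebra \textbf{226} (2022);
arXiv:1912.03898.

\bibitem{AC} K.~Altmann and J.~A.~Christophersen, \emph{Cotangent cohomology
of Stanley--Reisner rings}, Manuscripta Math. \textbf{115} (2004), 361--378.

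\bibitem{BCR} A.~M.~Bigatti, A.~Conca and L.~Robbiano, \emph{Generic initial
ideals and distractions}, Comm. Algebra \textbf{33} (2005), 1709--1732.

\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Combinatorial invariance of
Stanley--Reisner rings}, Georgian Math. J. \textbf{3} (1996), 315--318.

\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the
diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010),
no.~9, 1741--1771.

\bibitem{CDG} A.~Conca, E.~De~Negri and E.~Gorla, \emph{Universal Gr\"obner
bases and Cartwright--Sturmfels ideals}, Int. Math. Res. Not. (2020);
arXiv:1608.08942.

\bibitem{DHRS} E.~Dimitrova, Q.~He, L.~Robbiano and B.~Stigler, \emph{Small
Gr\"obner fans of ideals of points}, arXiv:1704.03680.

\bibitem{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

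\bibitem{El} G.~Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es
de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{8} (1975), 423--431.

\bibitem{FaGM} G.~Favacchio, E.~Guardo and J.~Migliore, \emph{On the
arithmetically Cohen--Macaulay property for sets of points in multiprojective
spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2811--2825; with a
correction, arXiv:1702.01199.

\bibitem{FGM} G.~Fl{\o}ystad, I.~Gabrielsen and A.~Mafi, \emph{Polarizations
of Artin monomial ideals}, arXiv:2212.09528.

\bibitem{GVT} E.~Guardo and A.~Van~Tuyl, \emph{Fat points in
$\PP^1\times\PP^1$ and their Hilbert functions}, Canad. J. Math. \textbf{56}
(2004), 716--741.

\bibitem{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes},
J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{Ha} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ.
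Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 5--48.

\bibitem{LZD} Z.~Li, S.~Zhang and T.~Dong, \emph{Finite sets of affine points
with unique associated monomial order quotient bases}, arXiv:1102.2471.

\bibitem{Mi} J.~Migliore, \emph{Families of reduced zero-dimensional schemes},
arXiv:math/0502146.

\bibitem{MN} J.~Migliore and U.~Nagel, \emph{Lifting monomial ideals}, Comm.
Algebra \textbf{28} (2000), 5679--5701.

\bibitem{RS} R.~Ramkumar and A.~Sammartano, \emph{Cartwright--Sturmfels
Hilbert schemes}, arXiv:2410.10478.

\end{thebibliography}

\end{document}
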